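\documentclass[10pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{co}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cb}{\overline{\mathbb{C}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zs}{\mathbb{Z}_+^m(\circledast)}
\newcommand{\n}{\mathbf{n}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

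\begin{document}

\begin{center}
{\bf RELATIVE ASYMPTOTICS FOR NIKISHIN SYSTEMS UNDER COMPLEX
PERTURBATIONS AND AWAY FROM THE DIAGONAL}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find the relative asymptotics of the multiple orthogonal polynomials of
two Nikishin systems $\mathcal{N}(\sigma_1,\ldots,\sigma_m)$ and
$\mathcal{N}(g_1\sigma_1,\ldots,g_m\sigma_m)$, for every $m$. Each $\sigma_k$
has positive derivative almost everywhere on an interval and may have isolated
mass points outside it. The $g_k$ are complex valued. Their moduli satisfy the
M\'at\'e--Nevai--Totik condition, and their arguments are at uniform distance
less than $\pi/2$ from continuous functions. The multi-indices may tend to
infinity in any direction whose vector equilibrium problem is one-cut and
nondegenerate. This covers an explicit cone about the diagonal and, for two
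measures supported on intervals, all directions $\theta_1\geq\theta_2>0$. Ratio
asymptotics in these directions is a special case. Earlier results treated
rational $g_k$, or positive $g_k$ with $m=2$, at a bounded distance from the
diagonal.
\end{abstract}

\section{Introduction}

For finite Borel measures $\sigma_1,\sigma_2$ carried by disjoint compact
intervals of $\R$, write
\[
d\langle\sigma_1,\sigma_2\rangle(x)=\widehat\sigma_2(x)\,d\sigma_1(x),\qquad
\widehat\sigma_2(x)=\int\frac{d\sigma_2(t)}{x-t}.
\]
Take compactly supported measures $\sigma_1,\ldots,\sigma_m$ such that the
convex hulls $\Delta_k$ of their supports satisfy
$\Delta_k\cap\Delta_{k+1}=\emptyset$. Put $s_{k,k}=\sigma_k$ and
$s_{k,l}=\langle\sigma_k,s_{k+1,l}\rangle$ for $k<l$. The measures
$s_l=s_{1,l}$ form the {\em Nikishin system}
$(s_1,\ldots,s_m)=\mathcal{N}(\sigma_1,\ldots,\sigma_m)$, see \cite{Nik}.

Following \cite{LL}, we write $\mathcal{N}^*$ instead of $\mathcal{N}$ when
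each $\sigma_k$ has constant sign and $\supp\sigma_k$ is the union of a
nondegenerate interval $\wt\Delta_k$, where $\sigma_k'\neq0$ a.e., and of a set
with no accumulation point outside $\wt\Delta_k$. The signs affect none of the
quotients considered below, so we take every $\sigma_k$ positive.

Given complex functions $g_k\in L^1(\sigma_k)$, let
$(\wt s_1,\ldots,\wt s_m)=\mathcal{N}(g_1\sigma_1,\ldots,g_m\sigma_m)$. For
$\n\in\Z_+^m$ and $|\n|=n_1+\cdots+n_m$, let $Q_\n$ and $\wt Q_\n$ be the monic
polynomials of least degree with
\begin{equation}\label{orth}
\int x^\nu Q_\n\,ds_k=0,\qquad \int x^\nu\wt Q_\n\,d\wt s_k=0,\qquad
0\leq\nu<n_k,\quad 1\leq k\leq m.
\end{equation}
The index $\n$ is {\em normal} for the perturbed system if
$\deg\wt Q_\n=|\n|$. We work in the class
\[
\Zs=\{\n\in\Z_+^m:\ n_k\leq n_j+1\ \text{ whenever } j<k\}.
\]

For $m=1$, the limit of $\wt Q_\n/Q_\n$ was found by Gonchar \cite{Gon} for
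rational perturbations and by M\'at\'e, Nevai and Totik \cite{MNT} for a wide
class of positive ones. Magnus \cite{Mag} treated continuous complex
perturbations. For general $m$, L\'opez Garc\'ia and L\'opez Lagomasino
\cite{LL} obtained the limit for rational $g_k$, using the ratio asymptotics
of \cite{ALR,LLr}. When the coefficients are not real, they impose on $\n$
further inequalities involving the degrees of the $g_k$. In \cite{LL2} the same
authors allowed positive $g_k$ of M\'at\'e--Nevai--Totik type, for $m=2$ and
$\supp\sigma_k=\wt\Delta_k$, and left the case $m>2$ as an open question.

The results of \cite{ALR,LLr,LL,LL2} all require $n_1-n_m$ to be bounded, and
the strong asymptotics of Aptekarev \cite{Apt}, valid under Szeg\H{o}'s
condition, concerns diagonal indices. Away from the diagonal the limiting zero
distributions may occupy only part of the intervals. This effect has been
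handled under strengthened Szeg\H{o} conditions in \cite{ADY} for Angelesco
systems and in \cite{DY} for varying weights.

We answer the question of \cite{LL2}, allow complex perturbations, and remove
the bound on $n_1-n_m$, all without a Szeg\H{o} condition on the measures.

\begin{defn}\label{adm}
A Borel function $g_k=|g_k|e^{i\vartheta_k}\in L^1(\sigma_k)$ is
{\em admissible} if
\begin{itemize}
\item[(i)] $g_k\neq0$ $\sigma_k$-a.e., and
$\Pi|g_k|^{\pm1}\in L^\infty(\sigma_k)$ for some polynomial $\Pi\not\equiv0$;
\item[(ii)] $\sup|\vartheta_k-\vartheta_k^c|<\pi/2$ on $\supp\sigma_k$ for some
real continuous function $\vartheta_k^c$.
\end{itemize}
\end{defn}

Every continuous zero-free function is admissible. So are the perturbations of
\cite{LL} and \cite{LL2}, and the products of these.

Let $\theta_1\geq\cdots\geq\theta_m>0$ have sum $1$, and write
$U^\lambda(z)=-\int\log|z-x|\,d\lambda(x)$. By \cite[Chapter 5]{NS} and
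\cite{GRS}, there is exactly one vector of positive measures $\lambda_k$ on
$\wt\Delta_k$, with masses $|\lambda_k|=\theta_k+\cdots+\theta_m$, such that
for some constants $c_k$
\begin{equation}\label{equil}
W_k:=2U^{\lambda_k}-U^{\lambda_{k-1}}-U^{\lambda_{k+1}}-c_k\quad
\begin{cases}=0&\text{on }E_k:=\supp\lambda_k,\\
\geq0&\text{on }\wt\Delta_k.\end{cases}
\end{equation}
Here $\lambda_0=\lambda_{m+1}=0$, and sets with index $0$ or $m+1$ are empty.
We call the direction $\theta$ {\em regular} if, for every $k$, $E_k$ is an
interval and $W_k$ has no zero on $\supp\sigma_k\setminus E_k$.

For regular $\theta$, glue the sheets
$\mathcal{R}_k=\Cb\setminus(E_k\cup E_{k+1})$, $0\leq k\leq m$, crosswise along
the cuts they share with their neighbors. The resulting surface $\mathcal{R}$
has genus zero. Let $\psi$ map it conformally onto $\Cb$, with branches
$\psi_k$ on $\mathcal{R}_k$ and $\psi_0(z)=z+O(1)$ at infinity. The common
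border of $\mathcal{R}_{k-1}$ and $\mathcal{R}_k$ is mapped onto an analytic
Jordan curve $J_k$, which we orient counterclockwise. Denoting by $x(t)$ the
projection of $\psi^{-1}(t)$ to the plane, set
\begin{equation}\label{szego}
\cL(\zeta)=\sum_{k=1}^m\frac1{2\pi i}\oint_{J_k}
\frac{(\log|g_k|+i\vartheta_k)(x(t))}{t-\zeta}\,dt,\qquad
\cF_k=\exp(\cL\circ\psi_k).
\end{equation}
The integrals converge by (i). The function $\cF_k$ is holomorphic and
zero-free in $\mathcal{R}_k$, and $\cF_0(\infty)=1$. Together the $\cF_k$ form
a Szeg\H{o} function on $\mathcal{R}$ in the spirit of \cite{Apt}, with
multiplicative jump $g_k$ over $E_k$.

\begin{theo}\label{main}
Let $(s_1,\ldots,s_m)=\mathcal{N}^*(\sigma_1,\ldots,\sigma_m)$ and let
$g_1,\ldots,g_m$ be admissible. Let $\Lambda\subset\Zs$ be a sequence of
distinct multi-indices such that $\n/|\n|$ tends to a regular direction. Then
all but finitely many $\n\in\Lambda$ are normal for the perturbed system, and
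\begin{equation}\label{lim}
\lim_{\n\in\Lambda}\frac{\wt Q_\n(z)}{Q_\n(z)}=\cF_0(z)
\end{equation}
locally uniformly in $\Cb\setminus\supp\sigma_1$. For large $|\n|$, a given
neighborhood of $\supp\sigma_1$ contains all the zeros of $\wt Q_\n$, and a
given small disc centered at a point of $\supp\sigma_1\setminus\wt\Delta_1$
contains exactly one. If $\e\in\Z^m$ is fixed and $\n+\e\in\Zs$ for
$\n\in\Lambda$, then, locally uniformly in $\C\setminus\supp\sigma_1$,
\begin{equation}\label{lime}
\lim_{\n\in\Lambda}\frac{\wt Q_{\n+\e}(z)}{Q_\n(z)}
=\cF_0(z)\prod_{l=1}^m\big(\psi_0(z)-\psi_l(\infty)\big)^{e_l}.
\end{equation}
\end{theo}

Regularity can be read off from the geometry in the following cases. For
$2\leq k\leq m$, with $|\cdot|$ denoting Lebesgue measure, let
\[
\gamma_k=\Big(1+\frac{|\Delta_k|}{\dist(\Delta_{k-1},\Delta_k)}\Big)^{-1/2}
\in(0,1).
\]

\begin{pro}\label{reg}
{\rm(a)} If $\theta_k\geq(1-\gamma_k)\theta_{k-1}$ for $2\leq k\leq m$, then
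$\theta$ is regular and $E_k=\wt\Delta_k$ for all $k$.

{\rm(b)} Suppose that $\supp\sigma_k=\wt\Delta_k$ for $k\geq2$, and that
$\Delta_{k-1}$ and $\Delta_{k+1}$ lie on the same side of $\Delta_k$ for
$2\leq k\leq m-1$ (no restriction if $m=2$). Then every direction
$\theta_1\geq\cdots\geq\theta_m>0$ is regular.
\end{pro}

If $n_1-n_m$ is bounded, then $\theta=(1/m,\ldots,1/m)$ and (a) applies. Thus
Theorem \ref{main}, together with Sections 5 and 6, contains the main theorems
of \cite{LL} and \cite{LL2}. We make no claim about directions with
$\theta_m=0$, nonregular directions, or indices outside $\Zs$.

Section 2 proves a theorem of Rakhmanov--Denisov type for varying measures
whose equilibrium measure may be supported on a proper subinterval. Section 3
applies it to the initial system and proves Proposition \ref{reg}. In Section 4
we recast the perturbed orthogonality as a linear system and pass to the limit
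in it. This replaces the fixed point argument of \cite{LL2}, and no information
on the zeros of the perturbed system is needed. Sections 5 and 6 treat the
second type functions and their zeros.

\section{Some lemmas}

Let $\sigma$ be a positive measure of the kind allowed in $\mathcal{N}^*$, with
intervals $\wt\Delta\subset\Delta$. Let $\Omega$ be a closed rectangle,
symmetric about $\R$, with $\Delta$ in its interior. Consider integers
$N=N_n\to\infty$ and functions $w_n$, holomorphic and zero-free on $\Omega$ and
positive on $\Delta$, such that
\begin{equation}\label{field}
-N^{-1}\log|w_n|\longrightarrow V\qquad\text{uniformly on }\Omega.
\end{equation}
Put $d\mu_n=w_n\,d\sigma$. Let $p_j=p_{n,j}$ be the orthonormal polynomials of
$\mu_n$ with positive leading coefficients, and $\cP_j$ the space of complex
polynomials of degree at most $j$. The hypotheses are unchanged if $N$ is
replaced by $N+j$ with $j$ fixed.

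There is a unique probability measure $\lambda$ on $\wt\Delta$ such that, for
some constant $c$, the function $W=2U^\lambda+V-c$ vanishes on
$E=\supp\lambda$ and is nonnegative on $\wt\Delta$. Its potential is
continuous. For these facts and the other potential theory used here, see
\cite[Chapters I, II]{ST}. Multiplying $w_n$ by $e^{Nc}$, we may assume $c=0$.

We shall use the following comparison polynomials. Given $\eps>0$, the set
$Z_\eps=\{x\in\supp\sigma:W(x)\leq-\eps\}$ is compact and misses $\wt\Delta$,
so it consists of finitely many isolated points of $\supp\sigma$. Let $\nu$ be
a probability measure on $E$ with continuous potential and
$|U^\nu-U^\lambda|\leq\eps/2$ on $\Omega$. Choose monic polynomials $T_n$ of
degree $N$ with a simple zero at each point of $Z_\eps$, the other zeros in
$\supp\nu$, and normalized zero counting measures tending to $\nu$. For large
$n$,
\begin{align}
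T_n^2w_n&\leq e^{3\eps N}&&\text{on }\supp\sigma,\label{Tup}\\
|T_n^2w_n|&\geq e^{-N(W+2\eps)}&&\text{on any fixed compact }
K\subset\Omega\setminus(\supp\nu\cup Z_\eps).\label{Tlow}
\end{align}
The first bound follows from the principle of descent, and the second from weak
convergence.

The first lemma is the theorem of Gonchar and Rakhmanov \cite{GR}, adapted to
the presence of mass points.

\begin{lem}\label{root}
The normalized zero counting measures of $p_N$ tend to $\lambda$, and
$N^{-1}\log|p_N^2w_n|\leq-W+o(1)$ uniformly on $\Omega$. Equality holds
uniformly on compact subsets of $\Omega$ that stay at a positive distance from
the zeros of $p_N$.
\end{lem}

{\bf Proof.} Let $\kappa_n$ be the leading coefficient of $p_N$. The extremal
property of $p_N/\kappa_n$ and (\ref{Tup}), with $\nu=\lambda$, give
$\liminf N^{-1}\log\kappa_n\geq0$.

On each interval $I\subset\wt\Delta$ we have $\sigma'>0$ a.e. Hence
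$\max_I|P|^2\leq e^{o(N)}\int_I|P|^2d\sigma$ uniformly in $P\in\cP_N$, by the
Erd\H{o}s--Tur\'an criterion \cite[Chapters 3, 4]{StT}. Splitting $\wt\Delta$
into intervals on which $V$ has small oscillation, we obtain
$\max_{\wt\Delta}p_N^2w_n\leq e^{o(N)}$.

Take a subsequence along which $2N^{-1}\log\kappa_n\to\ell\in[0,\infty]$ and
the counting measures tend to some $\lambda^*$. The lower envelope theorem
gives $\ell-2U^{\lambda^*}-V\leq0$ quasi-everywhere on $\wt\Delta$. So $\ell$
is finite and $2U^{\lambda^*}\geq2U^\lambda+\ell$ quasi-everywhere on $E$. By
the domination principle this holds in all of $\C$. Letting $z\to\infty$ gives
$\ell=0$. Now $U^{\lambda^*}-U^\lambda$ is harmonic and nonnegative in
$\Cb\setminus\Delta$ and vanishes at infinity, so $\lambda^*=\lambda$. The
remaining assertions follow from weak convergence and the principle of descent.
\hfill$\Box$

\medskip
For the rest of this section we assume that
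\begin{equation}\label{onecut}
E=[\alpha,\beta],\qquad W\neq0\ \text{ on }\supp\sigma\setminus E.
\end{equation}

\begin{lem}\label{local}
If $O$ is an open neighborhood of $E$, then $p_N^2w_n\to0$ uniformly on
$\supp\sigma\setminus O$.
\end{lem}

{\bf Proof.} By (\ref{onecut}), $\supp\sigma\setminus O$ is the union of a
compact set where $W>0$ and a finite set of isolated points where $W<0$. Lemma
\ref{root} settles the first set. For a point $x_0$ of the second, take
$\nu=\lambda$, $3\eps<-W(x_0)$, and $L_n=T_n/(x-x_0)\in\cP_{N-1}$. Then
$L_n^2w_n$ equals $e^{-N(W(x_0)+o(1))}$ at $x_0$ and is $O(e^{3\eps N})$ on the
rest of $\supp\sigma$. From $\int p_NL_n\,d\mu_n=0$ and the Cauchy--Schwarz
inequality,
\[
|p_NL_nw_n|(x_0)\,\sigma(\{x_0\})=O(e^{3\eps N/2}).
\]
Hence $(p_N^2w_n)(x_0)\to0$. \hfill$\Box$

\medskip
The next lemma is a weighted approximation result of the type studied by Totik
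\cite{Tot}. Since the $w_n$ are analytic, it can be derived from Hermite's
interpolation formula.

\begin{lem}\label{approx}
There is an open set $E^\circ\subset E$ with $|E\setminus E^\circ|=0$ such
that, for every $f\in L^2(\sigma)$ vanishing outside $E^\circ$, some
$L_n\in\cP_{N-1}$ satisfy $L_n\sqrt{w_n}\to f$ in $L^2(\sigma)$.
\end{lem}

{\bf Proof.} The function $W$ is continuous, symmetric about $\R$, harmonic off
$E$, and zero on $E$. By the reflection principle it continues harmonically
from above across $(\alpha,\beta)$. Therefore $\lambda$ has there the real
analytic density $\lambda'(x)=-(2\pi)^{-1}\partial_yW(x+i0)$, which is not
identically zero. Let $E^\circ=\{x\in(\alpha,\beta):\lambda'(x)>0\}$.

The functions $f$ that can be approximated form a closed subspace. So it
suffices to treat a continuous $f\not\equiv0$ supported in the interior of an
interval $[t_1,t_2]\subset E^\circ$. Choose $h>0$ smaller than the distance
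from $\supp f$ to $\{t_1,t_2\}$, and so small that $W(x+iy)<0$ for
$t_1\leq x\leq t_2$, $0<|y|\leq h$. Let $\Gamma$ be the positively oriented
boundary of $[t_1,t_2]\times[-h,h]$, which we may take interior to $\Omega$.
For $\delta>0$ set
\[
\phi_n(z)=\sqrt{\frac{\delta N}{\pi}}\int f(t)e^{-\delta N(z-t)^2}dt,\qquad
\tau(x+iy)=\delta\big(y^2-\dist(x,\supp f)^2\big).
\]
Then $\phi_n\to f$ uniformly on $\R$ and $|\phi_n|\leq C\sqrt N e^{N\tau}$. On
the vertical sides of $\Gamma$ we have $W\leq0$ and $\tau<0$. On the horizontal
sides $W<0$ and $\tau\leq\delta h^2$. Fix $\delta$, and then $\eps>0$, so that
$\tau+W/2\leq-3\eps$ in a neighborhood of $\Gamma$.

Obtain $\nu$ from $\lambda$ by deleting the $\eta$-neighborhoods of $t_1,t_2$
and normalizing. As $\lambda'$ is bounded near these points, $U^\nu$ is
continuous, and $|U^\nu-U^\lambda|\leq\eps/2$ on $\Omega$ for small $\eta$. If
$\eta<h$ is small enough, (\ref{Tlow}) shows that on the closed
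$\eta/2$-neighborhood of $\Gamma$
\[
\Big|\frac{\phi_n}{T_n\sqrt{w_n}}\Big|\leq C\sqrt N e^{-2\eps N}.
\]
Define $L_n\in\cP_{N-1}$ by
\[
L_n(x)=\frac1{2\pi i}\oint_\Gamma\frac{T_n(z)-T_n(x)}{z-x}\,
\frac{\phi_n(z)\,dz}{T_n(z)\sqrt{w_n(z)}}.
\]
Given $x\in\supp\sigma$, we can move a vertical side of $\Gamma$ by at most
$\eta/2$, without changing $L_n$, so that $\dist(x,\Gamma)\geq\eta/2$. Let
$\chi$ be the indicator of the interior of the moved contour; for small $\eta$
it equals $1$ on $\supp f$. Cauchy's formula and (\ref{Tup}) give
\[
\big|L_n(x)\sqrt{w_n(x)}-\chi(x)\phi_n(x)\big|\leq C'\sqrt N e^{-\eps N/2},
\]
with $C'$ independent of $x$ and $n$. Hence $L_n\sqrt{w_n}\to f$ uniformly on
$\supp\sigma$. \hfill$\Box$

\medskip
Let $d\xi^\circ$ denote normalized arc length on the unit circle $\T$, and put
\[
x_E(\xi)=\frac{\alpha+\beta}2+\frac{\beta-\alpha}4\Big(\xi+\frac1\xi\Big).
\]
Let $\varphi:\Cb\setminus E\to\{|\xi|>1\}$ be the inverse of $x_E$. A function
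on $E$ is regarded as a function on $\T$ by composing it with $x_E$.

The following result extends the theorems of Rakhmanov \cite{Rak} and Denisov
\cite{Den}. For $E=\wt\Delta$ and weights that are essentially reciprocals of
polynomials of degree at most $2N+O(1)$, see \cite{BCL}. The use of the
Cauchy--Schwarz inequality in the proof goes back to \cite{Rak,MNT1}.

\begin{pro}\label{rakh}
If $f\in L^1(\sigma)$ is bounded in a neighborhood of $E$ and $i,j\in\Z$, then
\begin{equation}\label{weak}
\lim_{n\to\infty}\int f\,p_{N+i}\,p_{N+j}\,d\mu_n
=\int_\T f\,\xi^{i-j}\,d\xi^\circ.
\end{equation}
\end{pro}

{\bf Proof.} After an affine change of variable, $E=[-2,2]$. Write
$xp_j=a_{j+1}p_{j+1}+b_jp_j+a_jp_{j-1}$; the coefficients are bounded uniformly
in $j$ and $n$. For $\im\zeta>0$ put $H_\zeta=p_N-\zeta a_Np_{N-1}$. We use the
identity of Geronimus type (see \cite{Lub})
\begin{equation}\label{geron}
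\frac{\im\zeta}{\pi}\int_\R\frac{P(x)\,dx}{|H_\zeta(x)|^2}=\int P\,d\mu_n,
\qquad P\in\cP_{2N-2}.
\end{equation}
It results from averaging the Gauss-type quadrature formulas at the zeros of
$H_t$, $t\in\R$, against $\pi^{-1}\im\zeta\,|t-\zeta|^{-2}dt$.

{\em A lower bound.} We claim that, for every Borel set $A\subset E$,
\begin{equation}\label{lower}
\liminf_{n\to\infty}\int_A|H_\zeta|^2d\mu_n\geq\frac{\im\zeta}{\pi}|A|.
\end{equation}
Discarding a Lebesgue null set, assume that $A\subset E^\circ$, that
$0<\sigma'<\infty$ on $A$, and that the singular part of $\sigma$ does not
charge $A$. Apply Lemma \ref{approx} to $f=\chi_A/\sqrt{\sigma'}$, for which
$\int f^2d\sigma=|A|$. Both $\int|L_n|^2d\mu_n$ and
$\int_A|L_n|\sqrt{w_n\sigma'}\,dx$ tend to $|A|$. By the Cauchy--Schwarz
inequality and (\ref{geron}),
\[
\Big(\int_A|L_n|\sqrt{w_n\sigma'}\,dx\Big)^2\leq
\int_A|H_\zeta|^2d\mu_n\cdot\frac{\pi}{\im\zeta}\int|L_n|^2d\mu_n.
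\]
This proves (\ref{lower}).

{\em Continuous $f$.} Pass to a subsequence along which $p_N^2\mu_n$,
$a_Np_Np_{N-1}\mu_n$ and $a_N^2p_{N-1}^2\mu_n$ converge weakly to $M_0$, $M_1$
and $M_2$. These measures are carried by $E$, by Lemma \ref{local}, and
$2|M_1|\leq tM_0+t^{-1}M_2$ for all $t>0$. Apply (\ref{lower}) to closed
intervals and differentiate, first for a countable dense set of $\zeta$. For
a.e. $x\in E$ we get
\[
\Phi_x(\zeta):=M_0'(x)-2\re\zeta\,M_1'(x)+|\zeta|^2M_2'(x)
-\frac{\im\zeta}{\pi}\geq0\qquad\text{for all }\im\zeta>0.
\]
The measure $M=M_0-xM_1+M_2$ is positive. It has mass $1$, because
\[
\int\big(p_N^2-a_Nx\,p_Np_{N-1}+a_N^2p_{N-1}^2\big)d\mu_n=1-a_N^2+a_N^2.
\]
At $\zeta(x)=(x+i\sqrt{4-x^2})/2$ the inequality $\Phi_x\geq0$ reads
$M'(x)\geq\sqrt{4-x^2}/(2\pi)$, and the right side also has integral $1$. Hence
$M$ is absolutely continuous and $\Phi_x(\zeta(x))=0$ a.e. So the quadratic
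polynomial $\Phi_x$ has a zero minimum at $\zeta(x)$, which forces
\begin{equation}\label{quad}
\Phi_x(\zeta)=M_2'(x)\,|\zeta-\zeta(x)|^2.
\end{equation}
Comparing coefficients, $M_0'=M_2'=1/(\pi\sqrt{4-x^2})$. Since $M_0$ has mass
$1$, it is the arcsine distribution. Then $M_1\ll M_0$ and $M_2=M-M_0+xM_1$ are
absolutely continuous, so $M_2=M_0$.

The limits do not depend on the subsequence. Consequently
$a_N^2\to M_2(\R)=1$ and $b_N\to\int x\,dM_0=0$. The same holds with $N+j$ in
place of $N$. The recurrence relation now gives (\ref{weak}) for polynomials,
and hence for continuous $f$.

{\em General $f$.} Let $A$ be a Borel subset of $E_\eps=[-2+\eps,2-\eps]$. Take
an interval $I\subset E_\eps$ and $\zeta=\zeta(x_I)$ with $x_I\in I$. By
(\ref{quad}),
\[
\lim\int_I|H_\zeta|^2d\mu_n\leq\frac{\im\zeta}{\pi}|I|+C_\eps|I|^3.
\]
Subtract (\ref{lower}) for the set $I\setminus A$, and note that
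$|H_\zeta|\geq\im\zeta\,|p_N|$ on $\R$ because $|\zeta|=1$. Summing over finer
and finer partitions of $E_\eps$, we obtain
\begin{equation}\label{ui}
\limsup\int_Ap_N^2\,d\mu_n\leq C_\eps'|A|.
\end{equation}

By Lemma \ref{local} we may assume $f$ bounded. Lusin's theorem provides a
continuous $f_1$ with $\sup|f_1|\leq\sup|f|$ that agrees with $f$ on $E$
outside a set of measure less than $\eta$. By (\ref{ui}), for each $i$,
\[
\limsup\int|f-f_1|\,p_{N+i}^2\,d\mu_n\leq
2\sup|f|\,\big(C_\eps'\eta+M_0(E\setminus E_\eps)\big).
\]
Letting $\eta\to0$ and then $\eps\to0$ yields (\ref{weak}). \hfill$\Box$

\medskip
Embed $L^2(\mu_n)$ isometrically in $L^2(\T)$ by $p_{N+j}\mapsto\xi^j$,
$j\geq-N$. For $f_n\in L^2(\mu_n)$, write $f_n\rightharpoonup f$ if the images
converge weakly to $f$. Define
\[
r_n(z)=\int\frac{p_N\,d\mu_n}{z-x},\qquad
h_n(z)=\int\frac{p_N^2\,d\mu_n}{z-x},\qquad
\cK_nf(z)=\frac1{h_n(z)}\int\frac{f\,p_N\,d\mu_n}{z-x}.
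\]
By orthogonality,
\begin{equation}\label{Kpol}
h_n=p_Nr_n,\qquad \cK_nf=f/p_N\quad\text{for }f\in\cP_N.
\end{equation}
Being the Cauchy transform of a probability measure on $\Delta$, the function
$h_n$ has no zeros in $\C\setminus\Delta$.

Part (c) below adapts the finite section method for Toeplitz operators
\cite{GF}, which Magnus \cite{Mag} applied to complex weights.

\begin{lem}\label{oper}
Let $G$ be a bounded Borel function, and let $G_n\to G$ uniformly on
$\supp\sigma$.
\begin{itemize}
\item[(a)] $h_n\to((z-\alpha)(z-\beta))^{-1/2}$ locally uniformly in
$\Cb\setminus\supp\sigma$. If $K$ is a compact subset of this region and $n$ is
large, then $p_Nr_n$ has no finite zero on $K$, and
$\max_K|\cK_nf|\leq C_K\|f\|$ for all $f\in L^2(\mu_n)$.
\item[(b)] If $f_n\rightharpoonup f=\sum\widehat f_j\xi^j$, then
$G_nf_n\rightharpoonup Gf$, and
$\cK_nf_n\to\sum\widehat f_j\varphi^{-|j|}$ locally uniformly in
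$\Cb\setminus\supp\sigma$.
\item[(c)] Suppose $G=\chi e^{i\vartheta}$, where $\chi$ is continuous and
zero-free on $\supp\sigma$ and $\vartheta$ is real with
$\sup|\vartheta|<\pi/2$. Let $f_n\in\cP_{N-1}$ and $f_n\rightharpoonup0$. If
the orthogonal projection of $G_nf_n$ onto $\cP_{N-1}$ tends to $0$ in norm,
then $\|f_n\|\to0$.
\end{itemize}
\end{lem}

{\bf Proof.} We have
\begin{equation}\label{cheb}
\int_\T\frac{\xi^j\,d\xi^\circ}{z-x_E(\xi)}
=\frac{\varphi(z)^{-|j|}}{\sqrt{(z-\alpha)(z-\beta)}}.
\end{equation}
Part (a) follows from (\ref{weak}), (\ref{cheb}) and the Cauchy--Schwarz
inequality. Near infinity one considers $zh_n(z)$.

For (b), apply (\ref{weak}) to $\overline G$ and to $|G|^2$. The image of
$\overline Gp_{N+j}$ tends weakly to $\overline G\xi^j$ and the norms converge,
so the convergence is strong. Thus
$\langle G_nf_n,p_{N+j}\rangle\to\langle Gf,\xi^j\rangle$ for each $j$, which
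is the first claim. Taking $G=1/(z-x)$ and $j=0$, and using (\ref{cheb}) and
(a), we get the second.

For (c), choose a polynomial $P$ so close to $\chi$ that
$\re(G\overline P)\geq c_0>0$ on $\supp\sigma$. Let $f_n^\flat$ be the
projection of $f_n$ onto $\cP_{N-1-\deg P}$. Then $\|f_n-f_n^\flat\|\to0$,
since $f_n\rightharpoonup0$. Also $Pf_n^\flat\in\cP_{N-1}$ is bounded in norm.
Hence
\[
c_0\|f_n^\flat\|^2\leq\re\langle Gf_n^\flat,Pf_n^\flat\rangle
=\re\langle G_nf_n,Pf_n^\flat\rangle+o(1)\longrightarrow0.
\]
\hfill$\Box$

\medskip
We end with the theorem of M\'at\'e, Nevai and Totik \cite{MNT} in the present
setting. Let $\rho\geq0$, $\rho\in L^1(\sigma)$, satisfy condition (i) of
Definition \ref{adm}. The measure $\rho\sigma$ fulfills the hypotheses of this
section with the same support and the same $w_n$, $\lambda$ and $W$. We mark
the objects attached to $\mu_n^*=\rho\mu_n$ with an asterisk. Let
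$\ell_j=\ell_{-j}$ be the Fourier coefficients of $\log\rho$ on $\T$, and put
\begin{equation}\label{D}
D=\exp\Big(\frac{\ell_0}2+\sum_{j\geq1}\ell_j\varphi^{-j}\Big).
\end{equation}
As a function of $\xi=\varphi(z)$, $D$ is outer in $|\xi|>1$, and $|D|^2=\rho$
on $\T$.

\begin{lem}\label{mnt}
Locally uniformly in $\Cb\setminus\supp\sigma$, we have $p_N^*/p_N\to1/D$ and
$r_n^*/r_n\to D$.
\end{lem}

{\bf Proof.} Remove from $\Pi$ its zeros outside $E$, and let $d$ be the degree
of what remains. Then $|\Pi|^2\rho^{\pm1}$ is bounded near $E$, and
$D\Pi\varphi^{-d}$ is a bounded outer function. Given $\eps\in(0,1)$,
Beurling's theorem provides a finite sum
$\mathcal{T}=\Pi\sum_{j\geq0}t_j\varphi^{-d-j}$ with
$\|D\mathcal{T}-1\|_{L^2(\T)}<\eps$. Let
\[
P_n=\Pi\sum_jt_j\,p_{N-d-j}\in\cP_N.
\]
By (\ref{Kpol}), Lemma \ref{oper}(b) and the maximum principle,
$P_n/p_N\to\mathcal{T}$ locally uniformly in $\Cb\setminus\supp\sigma$. By
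(\ref{weak}) with $f=\rho|\Pi|^2$, we have $\|P_n\|_*\to\|D\mathcal{T}\|$.
Comparing leading coefficients,
\[
\langle P_n,p_N^*\rangle_*=\frac{P_n}{p_N}(\infty)\,
\frac{\kappa_n}{\kappa_n^*}.
\]
Therefore
\[
\limsup\frac{\kappa_n}{\kappa_n^*}\leq
\frac{\|D\mathcal{T}\|}{|\mathcal{T}(\infty)|}\leq
D(\infty)\frac{1+\eps}{1-\eps}.
\]
Since $\eps$ is arbitrary, $\limsup\kappa_n/\kappa_n^*\leq D(\infty)$. The same
argument for the measure $\rho\sigma$ and the function $1/\rho$ gives
$\limsup\kappa_n^*/\kappa_n\leq1/D(\infty)$. So
$\kappa_n/\kappa_n^*\to D(\infty)$, and
\[
\lim\|P_n-p_N^*\|_*^2=\|D\mathcal{T}\|^2-2\re(D\mathcal{T})(\infty)+1
=\|D\mathcal{T}-1\|^2<\eps^2.
\]
On a compact set $K\subset\Cb\setminus\supp\sigma$, (\ref{Kpol}) and Lemma
\ref{oper}(a) now give $P_n/p_N^*=1+O(\eps)$ for large $n$. Also
$DP_n/p_N\to D\mathcal{T}=1+O(\eps)$. The implied constants do not depend on
$\eps$, so $Dp_N^*/p_N\to1$. Finally,
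$r_n^*/r_n=(h_n^*/h_n)(p_N/p_N^*)\to D$. \hfill$\Box$

\section{Asymptotic properties of the initial system}

The second type functions of the initial system are
\begin{equation}\label{Psi}
\Psi_{\n,0}=Q_\n,\qquad
\Psi_{\n,k}(z)=\int\frac{\Psi_{\n,k-1}(x)}{z-x}\,d\sigma_k(x),\quad
1\leq k\leq m.
\end{equation}
Let $\n\in\Zs$ and $N_{\n,k}=n_k+\cdots+n_m$. We use the following results of
Gonchar, Rakhmanov and Sorokin \cite[Propositions 1--3]{GRS}, recalled in
\cite[Section 3]{LL}. The function $\Psi_{\n,k-1}$ has exactly $N_{\n,k}$ zeros
in $\C\setminus\Delta_{k-1}$, all simple and interior to $\Delta_k$. If
$Q_{\n,k}$ is the monic polynomial with these zeros, and
$Q_{\n,0}=Q_{\n,m+1}=1$, then
\begin{equation}\label{GRS}
\int x^\nu\,\Psi_{\n,k-1}\,\frac{d\sigma_k}{Q_{\n,k+1}}=0,\qquad
0\leq\nu<N_{\n,k}.
\end{equation}

Starting from $h_{\n,0}=1$, define recursively
\[
w_{\n,k}=\pm\frac{h_{\n,k-1}}{Q_{\n,k-1}Q_{\n,k+1}},
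\]
with the sign that makes $w_{\n,k}$ positive on $\Delta_k$. Here $q_{\n,k}$,
$r_{\n,k}$ and $h_{\n,k}$ denote the functions $p_N$, $r_n$ and $h_n$ of
Section 2 for the measure $w_{\n,k}\sigma_k$ and $N=N_{\n,k}$. Then $q_{\n,k}$
is a multiple of $Q_{\n,k}$, and there are constants $C_{\n,k}\neq0$ with
\begin{equation}\label{repr}
\Psi_{\n,k-1}=C_{\n,k}\,q_{\n,k}\,Q_{\n,k+1}\,w_{\n,k},\qquad
\Psi_{\n,k}=C_{\n,k}\,Q_{\n,k+1}\,r_{\n,k}.
\end{equation}
Indeed, suppose that $\Psi_{\n,k-1}$ is a multiple of
$Q_{\n,k}h_{\n,k-1}/Q_{\n,k-1}$, as it is for $k=1$. Then (\ref{GRS}) says that
$Q_{\n,k}$ is orthogonal with respect to $w_{\n,k}\sigma_k$, which gives the
first formula. The second follows because $\deg Q_{\n,k+1}\leq N_{\n,k}$. As
$r_{\n,k}=h_{\n,k}/q_{\n,k}$, the induction continues.

The weak asymptotics in the next statement is due to \cite{GRS} when there are
no isolated mass points.

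\begin{pro}\label{apply}
Let $\Lambda$ be as in Theorem \ref{main}. For each $k$, the data $\sigma_k$,
$w_{\n,k}$, $N_{\n,k}$, $\n\in\Lambda$, satisfy (\ref{field}) and
(\ref{onecut}), with $\lambda=\lambda_k/|\lambda_k|$ and $W=W_k/|\lambda_k|$.
\end{pro}

{\bf Proof.} Take a subsequence along which, for every $k$, the zero counting
measure of $Q_{\n,k}$ divided by $|\n|$ tends to some $\nu_k$. Put
$\nu_0=\nu_{m+1}=0$. On a small rectangle around $\Delta_k$, $|h_{\n,k-1}|$
lies between positive constants independent of $\n$. So (\ref{field}) holds
along the subsequence with $V=-(U^{\nu_{k-1}}+U^{\nu_{k+1}})/|\nu_k|$. By Lemma
\ref{root}, $(\nu_1,\ldots,\nu_m)$ solves (\ref{equil}), and hence
$\nu_k=\lambda_k$. Thus (\ref{field}) holds along all of $\Lambda$. Condition
(\ref{onecut}) is the regularity of $\theta$. \hfill$\Box$

\medskip
{\bf Proof of Proposition \ref{reg}.} Fix $k$, and put
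$\tau=\lambda_{k-1}+\lambda_{k+1}$ and $t=|\tau|-2|\lambda_k|$. Then $t<0$ for
$k=1$, and $t=\theta_{k-1}-\theta_k$ for $k\geq2$. For an interval
$I\subset\wt\Delta_k$, let $\omega_y$ and $G(\cdot,y)$ be the harmonic measure
and the Green function of $\Cb\setminus I$ at $y$. Set
\[
\eta_I=\int\omega_y\,d\tau(y)-t\,\omega_\infty,\qquad
\Xi_I=t\,G(\cdot,\infty)-\int G(\cdot,y)\,d\tau(y).
\]
The signed measure $\eta_I$ has mass $2|\lambda_k|$. The function $\Xi_I$
vanishes on $I$ and differs from $U^{\eta_I}-U^\tau$ by a constant. If
$\eta_I\geq0$ and $\Xi_I\geq0$ on $\wt\Delta_k$, then uniqueness in the scalar
equilibrium problem gives $2\lambda_k=\eta_I$ and $W_k=\Xi_I$.

For $k=1$ take $I=\wt\Delta_1$. Since $t<0$, we obtain, for every $\theta$,
\begin{equation}\label{level1}
E_1=\wt\Delta_1,\qquad W_1<0\ \text{ in }\C\setminus\wt\Delta_1.
\end{equation}

(a) Let $k\geq2$ and $I=\wt\Delta_k$. Map $\Cb\setminus\Delta_k$ conformally
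onto a disc centered at the image of $\infty$. Harnack's inequality shows that
a nonnegative harmonic function $u$ in $\Cb\setminus\Delta_k$ satisfies
$u\geq\gamma_ku(\infty)$ on $\Delta_{k-1}$. Apply this to $y\mapsto\omega_y(A)$
for Borel $A\subset I$, and to $y\mapsto G(x,y)$ for
$x\in\Delta_k\setminus I$. With $t'=\gamma_k|\lambda_{k-1}|-t$, we get
\[
\eta_I\geq t'\omega_\infty,\qquad
\Xi_I\leq-t'G(\cdot,\infty)\ \text{ on }\Delta_k.
\]
Here $t'>0$, because $t\leq\gamma_k\theta_{k-1}<\gamma_k|\lambda_{k-1}|$. Hence
$E_k=\wt\Delta_k$ and $W_k<0$ on $\Delta_k\setminus\wt\Delta_k$.

(b) Let $k\geq2$ and $\wt\Delta_k=[a,b]$. By symmetry, assume that $\tau$ lies
to the left of $a$. For $I=[a,\beta]$ put
\[
\varrho_\beta(x)=\int\frac{\sqrt{(a-y)(\beta-y)}}{x-y}\,d\tau(y)-t,
\]
a strictly decreasing function of $x\geq a$. The explicit formulas for an
interval give
\[
\eta_I'(x)=\frac{\varrho_\beta(x)}{\pi\sqrt{(x-a)(\beta-x)}}
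\quad(a<x<\beta),\qquad
\Xi_I'(x)=\frac{-\varrho_\beta(x)}{\sqrt{(x-a)(x-\beta)}}\quad(x>\beta).
\]
As $\beta\downarrow a$, $\varrho_\beta(\beta)\to2|\lambda_k|>0$. Let $\beta$ be
the largest point of $(a,b]$ with $\varrho_\beta(\beta)\geq0$. Then
$\eta_I'>0$ on $(a,\beta)$. If $\beta<b$, then $\varrho_\beta(\beta)=0$, so
$\Xi_I>0$ on $(\beta,b]$. Therefore $E_k=[a,\beta]$ and $W_k>0$ on
$\wt\Delta_k\setminus E_k$. \hfill$\Box$

\section{Proof of Theorem \ref{main}}

Fix $\e$ as in the theorem; $\e=0$ is allowed. Put $d_0=e_1+\cdots+e_m$ and
$d_k=-e_k$ for $k\geq1$. For each $\n\in\Lambda$, let $\wt\Psi_0$ be {\em any}
nonzero polynomial of degree at most $|\n|+d_0$ that satisfies the perturbed
relations (\ref{orth}) for the index $\n+\e$. Define $\wt\Psi_k$ as in
(\ref{Psi}), with $g_k\sigma_k$ in place of $\sigma_k$. We mostly omit the
subscript $\n$. As in the source \cite{LL} of the problem, we shall normalize,
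extract a convergent subsequence, and identify the limit.

\medskip
{\em Step 1: behavior at infinity.} We have
\begin{equation}\label{decay}
\wt\Psi_k(z)=O(z^{-n_k-e_k-1}),\qquad 1\leq k\leq m.
\end{equation}
The argument of \cite{GRS} needs no positivity, and we recall it. Let
$\wt s_{k,l}$ be built from the $g_k\sigma_k$ as $s_{k,l}$ is from the
$\sigma_k$. Suppose that $\int P\wt\Psi_{k-1}\,d\wt s_{k,l}=0$ whenever
$l\geq k$ and $\deg P<n_l+e_l$, as is true for $k=1$. The case $l=k$ gives
(\ref{decay}). For $l>k$,
\[
\int P\wt\Psi_k\,d\wt s_{k+1,l}=
\iint\frac{P(t)-P(x)}{t-x}\,\wt\Psi_{k-1}(x)\,d\wt s_{k,k}(x)\,
d\wt s_{k+1,l}(t)-\int P\wt\Psi_{k-1}\,d\wt s_{k,l}.
\]
Both terms vanish, the first because $n_l+e_l-2<n_k+e_k$. This is the
hypothesis for $k+1$.

\medskip
{\em Step 2: a linear system.} Let $\mu_k^*=|g_k|w_k\sigma_k$, and let $q_k^*$,
$r_k^*$, $\cK_k^*$ be the corresponding objects of Section 2, with $N=N_k$. Let
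$\varphi_k$ and $D_k$ be the functions $\varphi$ and (\ref{D}) for $E_k$ and
$\rho=|g_k|$. By Proposition \ref{apply} and Lemma \ref{mnt},
\begin{equation}\label{AB}
A_k:=\frac{q_k^*}{q_k}\to\frac1{D_k},\qquad B_k:=\frac{r_k^*}{r_k}\to D_k,
\end{equation}
locally uniformly in $\Cb\setminus\supp\sigma_k$. Set
$A_{m+1}=B_0=D_0=D_{m+1}=r_0^*=q_{m+1}^*=1$, and
\[
F_k=\frac{\wt\Psi_k}{\Psi_kB_kA_{k+1}},\qquad 0\leq k\leq m.
\]
By (\ref{repr}), the denominator is a constant multiple of $r_k^*q_{k+1}^*$. So
$F_k$ is meromorphic in $\C\setminus\Delta_k$, with at most simple poles at the
zeros of $q_{k+1}^*$. By (\ref{decay}), $F_k=O(z^{d_k})$ at infinity.
Separating principal parts, write
\[
F_k=\pi_k+Y_k+X_{k+1},\qquad X_k=u_k/q_k^*,\quad u_k\in\cP_{N_k-1}.
\]
Here $\pi_k$ is a polynomial of degree at most $|d_k|$, the function $Y_k$ is
holomorphic in $\Cb\setminus\Delta_k$ and vanishes at infinity, and
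$Y_0=X_{m+1}=0$.

Fix $k\geq1$ and a positively oriented Jordan curve $\Gamma_k$ that surrounds
$\Delta_k$ and leaves $\Delta_{k\pm1}$ outside. From (\ref{repr}),
\[
\wt\Psi_{k-1}=C_k\,(q_k^*F_{k-1})\,Q_{k+1}B_{k-1}w_k,\qquad
F_kr_k^*=\frac{\wt\Psi_k}{C_kQ_{k+1}A_{k+1}}.
\]
The function $Q_{k+1}A_{k+1}$ is a multiple of $q_{k+1}^*$, so it has no zero
inside $\Gamma_k$. Insert the integral defining $\wt\Psi_k$ and use Cauchy's
formula. For every polynomial $P$,
\begin{equation}\label{mom}
\frac1{2\pi i}\oint_{\Gamma_k}PF_kr_k^*\,dz
=\int P\,G_{\n,k}\,q_k^*F_{k-1}\,d\mu_k^*,\qquad
G_{\n,k}:=e^{i\vartheta_k}\frac{B_{k-1}}{A_{k+1}}.
\end{equation}
By (\ref{AB}), $G_{\n,k}\to G_k:=e^{i\vartheta_k}D_{k-1}D_{k+1}$ uniformly on
$\supp\sigma_k$.

Define $v_k\in L^2(\mu_k^*)$ by the equation
\begin{equation}\label{sys}
G_{\n,k}\big[u_k+q_k^*(\pi_{k-1}+Y_{k-1})\big]=v_k+q_k^*(\pi_k+X_{k+1}).
\end{equation}
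The bracket equals $q_k^*F_{k-1}$. Since $\pi_k+X_{k+1}$ is holomorphic inside
$\Gamma_k$, (\ref{mom}) becomes
\[
\frac1{2\pi i}\oint_{\Gamma_k}PY_kr_k^*\,dz=\int Pv_k\,d\mu_k^*.
\]
Now $Y_kr_k^*$ is holomorphic off $\Delta_k$ and is $O(z^{-N_k-2})$. Hence
$v_k\perp\cP_{N_k}$, and comparison of Laurent coefficients gives
$Y_kr_k^*=\int(z-x)^{-1}v_k\,d\mu_k^*$. Multiply by $q_k^*(z)$ and use the
orthogonality of $v_k$. Together with (\ref{Kpol}), this yields
\begin{equation}\label{XY}
X_k=\cK_k^*u_k,\qquad Y_k=\cK_k^*v_k,\qquad
u_k\in\cP_{N_k-1},\quad v_k\perp\cP_{N_k}.
\end{equation}

\medskip
{\em Step 3: passage to the limit.} All these objects depend linearly on
$\wt\Psi_0$, and $F_0=\pi_0+X_1\not\equiv0$. So we can scale $\wt\Psi_0$ to
make
\begin{equation}\label{norm}
\sum_{k=1}^m\big(\|u_k\|+\|v_k\|\big)+\sum_{k=0}^m\|\pi_k\|=1.
\end{equation}
The first norms are those of $L^2(\mu_k^*)$, and $\|\pi_k\|$ is the largest
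modulus of a coefficient. Any subsequence of $\Lambda$ has a further
subsequence along which $u_k\rightharpoonup u_k^\infty$,
$v_k\rightharpoonup v_k^\infty$ and $\pi_k\to\pi_k^\infty$ for all $k$. The
Fourier series of $u_k^\infty$ contains only negative powers of $\xi$, and that
of $v_k^\infty$ only positive powers. They are thus $H^2$ functions in
$|\xi|>1$ and $|\xi|<1$, respectively.

By (\ref{XY}) and Lemma \ref{oper}(b), $X_k\to X_k^\infty=u_k^\infty(\varphi_k)$
and $Y_k\to Y_k^\infty=v_k^\infty(1/\varphi_k)$ off $\supp\sigma_k$. Therefore
\[
F_k\longrightarrow F_k^\infty:=\pi_k^\infty+Y_k^\infty+X_{k+1}^\infty
\]
locally uniformly in $\C\setminus(\supp\sigma_k\cup\supp\sigma_{k+1})$. The
limit is holomorphic at the finite points of $\mathcal{R}_k$, and it is
$O(z^{d_k})$ by the maximum principle. Since $q_k^*\rightharpoonup1$, Lemma
\ref{oper}(b) applied to (\ref{sys}) gives
\begin{equation}\label{bvp}
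G_k\big[u_k^\infty+\pi_{k-1}^\infty+Y_{k-1}^\infty\big]
=v_k^\infty+\pi_k^\infty+X_{k+1}^\infty\qquad\text{a.e. on }\T,
\end{equation}
where functions of $x$ are composed with $x_{E_k}$.

We claim that the $F_k^\infty$ do not all vanish identically. If they did,
then, since $E_k\cap E_{k+1}=\emptyset$, Liouville's theorem would make all the
$\pi_k^\infty$, $u_k^\infty$, $v_k^\infty$ zero. Then (\ref{sys}) would give
$\|G_{\n,k}u_k-v_k\|\to0$. As $v_k\perp\cP_{N_k}$, the projection of
$G_{\n,k}u_k$ onto $\cP_{N_k-1}$ would tend to $0$. By condition (ii), Lemma
\ref{oper}(c) applies with $\chi=e^{i\vartheta_k^c}D_{k-1}D_{k+1}$. So
$\|u_k\|\to0$, and then $\|v_k\|\to0$. This contradicts (\ref{norm}).

\medskip
{\em Step 4: identification of the limit.} Near the border of
$\mathcal{R}_{k-1}$ and $\mathcal{R}_k$, use the conformal coordinate $\xi$
equal to $\varphi_k$ on $\mathcal{R}_{k-1}$ and to $1/\varphi_k$ on
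$\mathcal{R}_k$. It ranges over a thin annulus containing $\T$. Regard the
$F_k^\infty$ as one function $F^\infty$ on $\mathcal{R}$. On each side of $\T$
it is the sum of an $H^2$ function and a function holomorphic across $\T$. By
(\ref{bvp}), its inner boundary value is $G_k$ times its outer one.

Let $\Sigma$ be the function equal to $\cF_kD_{k+1}/D_k$ on $\mathcal{R}_k$. We
show that it has the same jumps. Write
\[
\mathsf{C}f(\xi)=\frac1{2\pi i}\oint_\T\frac{f(s)\,ds}{s-\xi}.
\]
With $\psi$ expressed in the coordinate $\xi$, the kernel
$\psi'(s)/(\psi(s)-\psi(\xi))-1/(s-\xi)$ is holomorphic in both variables in
the annulus. Hence, by (\ref{szego}), the function
$\cL\circ\psi-\mathsf{C}(\log|g_k|+i\vartheta_k)$ is holomorphic across $\T$.
By (\ref{D}), $\mathsf{C}\log|g_k|$ equals $\ell_0/2+\log D_k$ inside $\T$ and
$\ell_0/2-\log D_k$ outside. So there is a function $H$, holomorphic across
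$\T$, such that
\[
\Sigma=D_{k+1}\,e^{H+i\mathsf{C}\vartheta_k}\quad(|\xi|<1),\qquad
\Sigma=D_{k-1}^{-1}\,e^{H+i\mathsf{C}\vartheta_k}\quad(|\xi|>1).
\]
The factors $D_{k\pm1}$ are holomorphic and zero-free across $\T$. Thus the
inner boundary value of $\Sigma$ is $G_k$ times the outer one, a.e.

Next, $1/\Sigma$ has $L^2$ limits from both sides of $\T$. By (ii) and the
Weierstrass theorem, $\vartheta_k$ is the sum of a real polynomial in $x$ and a
real function $\vartheta$ with $\sup|\vartheta|<\pi/2$. The polynomial
contributes a factor to $1/\Sigma$ that is holomorphic up to $\T$ on each side.
Up to an additive constant, $\re\mathsf{C}\vartheta$ is $\pm\frac12$ times the
Poisson integral of $\vartheta$. So, on each side, the values of
$e^{-2i\mathsf{C}\vartheta}$ lie in a sector of opening less than $\pi$. Its
modulus then has a harmonic majorant, which means that
$e^{-i\mathsf{C}\vartheta}\in H^2$.

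It follows that the restrictions of $F^\infty/\Sigma$ to the circles $|\xi|=r$
converge in $L^1$ to one and the same function as $r\to1^\pm$. The Laurent
expansions on the two sides therefore coincide, and $F^\infty/\Sigma$ is
holomorphic across $\T$. So $F^\infty/\Sigma$ is meromorphic on $\mathcal{R}$,
has no poles over finite points, and is $O(z^{d_k})$ at infinity on
$\mathcal{R}_k$. The function
\[
R=\prod_{l=1}^m\big(\psi-\psi_l(\infty)\big)^{e_l}
\]
has exact order $z^{d_k}$ at infinity on $\mathcal{R}_k$, and no other zeros or
poles. By Liouville's theorem $F^\infty=c\,\Sigma R$, and $c\neq0$ by Step 3.
With $R_k$ denoting the branch of $R$ on $\mathcal{R}_k$, (\ref{AB}) gives,
along our subsequence,
\begin{equation}\label{final}
\frac{\wt\Psi_k}{\Psi_k}=F_kB_kA_{k+1}\longrightarrow c\,\cF_kR_k,\qquad
0\leq k\leq m,
\end{equation}
locally uniformly in $\C\setminus(\supp\sigma_k\cup\supp\sigma_{k+1})$.

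\medskip
{\em Step 5: conclusion.} The coefficient of $z^{|\n|+d_0}$ in $\wt\Psi_0$ is
\[
\frac1{2\pi i}\oint\frac{\wt\Psi_0(z)}{Q_\n(z)}\,\frac{dz}{z^{d_0+1}},
\]
taken over a large circle. By (\ref{final}) it tends to $c\neq0$. Since the
solutions $\wt\Psi_0$ and the initial subsequence were arbitrary, only finitely
many $\n\in\Lambda$ admit a nonzero solution of lower degree. So $\n+\e$ is
normal for large $|\n|$. Dividing $\wt\Psi_0$ by its leading coefficient
replaces $c$ by $1$ in (\ref{final}). The limit is then independent of the
subsequence, which proves (\ref{lime}). For $\e=0$, the maximum principle
extends the convergence to infinity, and we get (\ref{lim}).

As $\cF_0$ is zero-free, (\ref{lim}) shows that the zeros of $\wt Q_\n$
eventually lie in any given neighborhood of $\supp\sigma_1$. Take a small
closed disc centered at $x_0\in\supp\sigma_1\setminus\wt\Delta_1$. By
(\ref{level1}) and Lemmas \ref{root}, \ref{local} and \ref{oper}(a),
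$|q_1^2w_1|$ tends to infinity on its boundary and to $0$ at $x_0$. By the
minimum principle, $q_1$ has a zero in the disc for large $|\n|$. On the other
hand, $h_1=q_1r_1$ has winding number $0$ along the boundary, by Lemma
\ref{oper}(a), and $r_1$ has at most one simple pole inside. So $Q_\n$ has
exactly one zero in the disc. Since $\cF_0$ is holomorphic and zero-free there,
(\ref{lim}) and the argument principle give the same for $\wt Q_\n$.
\hfill$\Box$

\medskip
Inside the cone of Proposition \ref{reg}(a), the limit does not depend on the
direction, and no limiting direction is needed.

\begin{co}\label{cone}
Let $(s_1,\ldots,s_m)=\mathcal{N}^*(\sigma_1,\ldots,\sigma_m)$, let the $g_k$
be admissible, and let $\Lambda\subset\Zs$ be any sequence of distinct
multi-indices with $n_k\geq(1-\gamma_k)n_{k-1}$ for $2\leq k\leq m$. Then the
conclusions of Theorem \ref{main} hold, with $E_k=\wt\Delta_k$.
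\end{co}

{\bf Proof.} Every limit point of $\n/|\n|$ has positive components and
satisfies the hypothesis of Proposition \ref{reg}(a). Apply Theorem \ref{main}
to subsequences. \hfill$\Box$

\medskip
We also obtain an extension of the ratio asymptotics of \cite{ALR,LLr} to
off-diagonal directions. Let $\n^l$ be $\n$ with its $l$th component increased
by one.

\begin{co}\label{ratio}
Under the hypotheses of Theorem \ref{main}, suppose that $\n^l\in\Zs$ for
$\n\in\Lambda$. Then, locally uniformly in $\C\setminus\supp\sigma_1$,
\[
\lim_{\n\in\Lambda}\frac{Q_{\n^l}(z)}{Q_\n(z)}
=\lim_{\n\in\Lambda}\frac{\wt Q_{\n^l}(z)}{\wt Q_\n(z)}
=\psi_0(z)-\psi_l(\infty).
\]
\end{co}

{\bf Proof.} For the first limit, use (\ref{lime}) with all $g_k\equiv1$. For
the second, divide (\ref{lime}) by (\ref{lim}). \hfill$\Box$

\begin{rmk}
The strict inequality in Definition \ref{adm}(ii) cannot be relaxed. Take
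$m=1$, Lebesgue measure on $[-1,1]$, and $g_1(x)=\operatorname{sign}x$, whose
argument is within $\pi/2$ of a constant. For odd $n$, an even polynomial of
degree less than $n$ has $(n+1)/2$ coefficients, and (\ref{orth}) imposes only
$(n-1)/2$ conditions on it. So no odd index is normal.
\end{rmk}

\section{Relative asymptotics of second type functions}

Let $\wt\Psi_{\n,k}$ be defined by (\ref{Psi}) with $\wt Q_\n$ and
$g_k\sigma_k$ in place of $Q_\n$ and $\sigma_k$.

\begin{theo}\label{second}
Under the hypotheses of Theorem \ref{main}, for $0\leq k\leq m$,
\[
\lim_{\n\in\Lambda}\frac{\wt\Psi_{\n+\e,k}(z)}{\Psi_{\n,k}(z)}
=\cF_k(z)\prod_{l=1}^m\big(\psi_k(z)-\psi_l(\infty)\big)^{e_l}
\]
locally uniformly in $\C\setminus(\supp\sigma_k\cup\supp\sigma_{k+1})$. If
$\e=0$, the point at infinity may be included.
\end{theo}

{\bf Proof.} This is (\ref{final}) with the monic normalization of Step 5. For
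$\e=0$ the quotient is holomorphic at infinity, by (\ref{repr}) and
(\ref{decay}), and the maximum principle applies. \hfill$\Box$

\section{Relative asymptotics for the polynomials $Q_{\n,k}$}

Fix curves $\Gamma_k$ as in Step 2. Let $\wt Q_{\n,k}$ be the monic polynomial
whose zeros are those of $\wt\Psi_{\n,k-1}$ inside $\Gamma_k$. For positive
$g_1,\ldots,g_m$ this is the polynomial that Section 3 attaches to the
perturbed system.

\begin{theo}\label{levels}
Under the hypotheses of Theorem \ref{main}, let $1\leq k\leq m$. Then
$\deg\wt Q_{\n,k}=N_{\n,k}$ for large $|\n|$, and $\wt Q_{\n,k}/Q_{\n,k}$
converges locally uniformly in $\Cb\setminus\supp\sigma_k$. The limit is
holomorphic and zero-free in $\Cb\setminus E_k$, and outside $\Gamma_k$ it
equals
\[
\exp\Big(\frac1{2\pi i}\oint_{\Gamma_k}
\frac{\cL(\psi_{k-1}(t))}{z-t}\,dt\Big).
\]
\end{theo}

{\bf Proof.} Put $f_\n=\wt\Psi_{\n,k-1}/\Psi_{\n,k-1}$. By Theorem
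\ref{second}, for large $|\n|$ there is a single-valued branch of $\log f_\n$
near $\Gamma_k$, and it converges uniformly there to $\cL\circ\psi_{k-1}$. The
argument principle gives $\deg\wt Q_{\n,k}=N_{\n,k}$.

Write $f_\n=(\wt Q_{\n,k}/Q_{\n,k})\,y_\n$, where $y_\n$ is holomorphic and
zero-free on and inside $\Gamma_k$. By Cauchy's formula, the integral
\[
\frac1{2\pi i}\oint_{\Gamma_k}\frac{\log f_\n(t)}{z-t}\,dt
\]
is a logarithm of $\wt Q_{\n,k}/Q_{\n,k}$ outside $\Gamma_k$, and a logarithm
of $1/y_\n$ inside. The first fact gives the stated limit outside $\Gamma_k$.
The second shows that $y_\n$ converges inside $\Gamma_k$ to a zero-free
holomorphic function. By Theorem \ref{second},
$\wt Q_{\n,k}/Q_{\n,k}=f_\n/y_\n$ then converges inside $\Gamma_k$, away from
$\supp\sigma_k$, to a function that is holomorphic and zero-free off $E_k$.
Points of $\Gamma_k$ are covered by moving the curve slightly. \hfill$\Box$

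\end{document}
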